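\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\lea}{<^+}
\newcommand{\gea}{>^+}
\newcommand{\eqa}{=^+}
\newcommand{\lel}{<^{\log}}
\newcommand{\lem}{\stackrel{\ast}{<}}
\newcommand{\gem}{\stackrel{\ast}{>}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Hg}{\mathbf{Hg}}
\newcommand{\Hv}{\mathbf{Hv}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}

\title{\textbf{A Sharp Extended Coding Theorem\\ Relative to the Halting Sequence}}
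\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended coding theorem bounds the complexity of the simplest element of a
weighted finite set in terms of the set's algorithmic probability and its
information with the halting sequence. We prove that the bound still holds when
algorithmic probability is relativized to the halting sequence, a change that can
halve it, and we determine its error term to doubly logarithmic precision. We also
remove a term from the Epstein--Levin bound for stochastic sets, and strengthen the
inequality between Vit\'anyi and G\'acs complexities.
\end{abstract}

\section{Introduction}

In \cite{Epstein15}, Epstein generalized a theorem of \cite{EpsteinLevin,Levin16}
from finite sets to finite maps $f$ between whole numbers. Writing
$\I(f;\ch)=\K(f)-\K(f|\ch)$ for the information that the halting sequence $\ch$ has
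about $f$, his extended coding theorem is
\begin{equation}\label{eq:old}
\min_{a\in\dom(f)}\K(a)+f(a)\lel-\log\sum_{a\in\dom(f)}\m(a)2^{-f(a)}+\I(f;\ch).
\end{equation}
We show that the sum can be taken over the larger semimeasure $\m(\cdot|\ch)$. The
complexity on the left remains unrelativized, and the information term is still paid
only once:
\begin{equation}\label{eq:new}
\min_{a\in\dom(f)}\K(a)+f(a)\lel-\log\sum_{a\in\dom(f)}\m(a|\ch)2^{-f(a)}+\I(f;\ch).
\end{equation}
Inequality \eqref{eq:new} implies \eqref{eq:old} and improves it in the leading
order. There are sets for which the right side of \eqref{eq:old} is about $2n$ and
that of \eqref{eq:new} is about $n$. For every one-point set, the two sides of
\eqref{eq:new} agree up to a constant.

We also find the size of the logarithmic error. Let $s$ and $h$ be the two terms on
the right of \eqref{eq:new}. Theorem~\ref{thm:main} bounds the error by
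\[
\log(s+h)+\log h+O(\log\log(s+h)),
\]
and Theorem~\ref{thm:lower} shows that both logarithms are needed at once, even for
sets and even in \eqref{eq:old}. For a finite set $D$ with
$j=\ceil{-\log\m(D)}$, the sharpest earlier bound that we know of \cite{Levin16} is
\[
\min_{x\in D}\K(x)\le j+\K(j)+\log\K(j)+h+O(\log h).
\]
Theorem~\ref{thm:main} replaces $\K(j)+\log\K(j)$ by $\K(j|\ch)$, and it allows the
smaller value $j=\ceil{-\log\m(D|\ch)}$. The earlier bound also has a form in terms of
stochasticity, and Theorem~\ref{thm:stoch} removes $\log\K(j)$ from that form too.

As an application, the Vit\'anyi complexity of an $n$-qubit pure state is bounded by
its G\'acs complexity relative to $\ch$:
\[
\Hv(\ket\psi)\lel\Hg(\ket\psi\,|\,\ch)+\I(\ket\psi:\ch|n).
\]
The corresponding result in \cite{Epstein15} has the larger term $\Hg(\ket\psi)$.

\section{Related Work}

That sets have simple members is due to Epstein and Levin
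\cite{EpsteinLevin,Levin16}, following a covering theorem of Vereshchagin and
Vit\'anyi \cite{VV10}. A game proof appears in \cite{MSV}, and a later exposition in
\cite{Epstein19}. These proofs, like that of \eqref{eq:old}, select simple elements by
derandomized sampling from the prior, so they need to enumerate the prior. Our proof of
Theorem~\ref{thm:main} selects elements by a rule that works for all priors at once.

Several tools are borrowed. Lemma~\ref{lem:static} adapts the argument that maximizing
Nash welfare yields an outcome in the core of a public budgeting problem
\cite{FGM,FMS}. Grouping programs by their order of halting is a standard device of
algorithmic statistics, surveyed in \cite{VS17}. The multiplicative scores in
Lemma~\ref{lem:stoch} are those of \cite{Levin16}, used with a purchasing rule in the
style of online set cover \cite{AAABN}. The lower bound builds on G\'acs's game
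separating the largest term of a tail of $\m$ from the sum of that tail, as presented
by Andreev \cite{Andreev}. The two quantum complexities come from \cite{Vitanyi01} and
\cite{Gacs01}. Standard facts about $\K$ can be found in \cite{LiVi08}.

\section{Conventions}

The whole numbers are $\W=\{0,1,2,\dots\}$. Strings, integers and other finite objects
are identified with their codes in $\W$. The length of a string $x$ is $\|x\|$, and
$y\sqsubseteq x$ means that $y$ is a prefix of $x$. Logarithms are binary, and in error
terms $\log x$ stands for $\log\max\{x,2\}$. The relations $\lea$, $\gea$, $\eqa$ hold
up to an additive constant, and $\lem$, $\gem$ up to a positive constant factor. We
write $x\lel y$ for $x\le y+O(\log y)$. All constants depend only on the universal
machine.

\subsection{Complexity}

Fix a universal prefix-free machine $U$, with halting sequence $\ch$. The prefix
complexity of $x$, given a finite or infinite string $\alpha$, is $\K(x|\alpha)$. We
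put $\m(x|\alpha)=2^{-\K(x|\alpha)}$, which is the Solomonoff prior up to a constant
factor. Empty conditions are omitted. We write $\m_t$ for a computable nondecreasing
rational approximation of $\m$, with $\m_0=0$.

We use the coding theorem in this form: if a fixed algorithm with access to $\alpha$
lower semicomputes $p\ge0$ with $\sum_xp(x)=O(1)$, then $p(x)\lem\m(x|\alpha)$. We
also use
\[
\K(x)\lea\K(z)+\K(x|z),\qquad \K(x,\K(x|\alpha)\,|\,\alpha)\eqa\K(x|\alpha),
\]
and the fact that $\ch$ computes $\K$. For finite $z$, let
$\I(x;\ch|z)=\K(x|z)-\K(x|z,\ch)$. This quantity is $\gea0$.

For real $x$, let $\ell=\ceil{\log\max\{x,1\}}$ and define
\[
\lambda(x|\alpha)=\ell+\K(\ell|\alpha).
\]
Thus $\lambda(x|\alpha)\lea\lambda(x)\le\log x+O(\log\log x)$.

\begin{proposition}\label{prp:lambda}
If $0\le i\le x$ and $i\in\W$, then $\K(i|\alpha)\lea\lambda(x|\alpha)$. If $c\ge2$ and
$x\le c\max\{y,1\}$, then $\lambda(x|\alpha)\le\lambda(y|\alpha)+O(\log c)$.
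\end{proposition}
\begin{proof}
The number $i$ is described by $\ell$ followed by $\ell+1$ bits. For the second claim,
changing $\ell$ by $\Delta$ changes $\K(\ell|\alpha)$ by at most
$2\log(|\Delta|+1)+O(1)$, and passing from $y$ to $x$ has $\Delta\le\log c+1$.
\end{proof}

\subsection{Maps and Measures}

An \emph{elementary map} is a function $f$ from a nonempty finite subset $\dom(f)$ of
$\W$ into $\W$. Outside its domain we set $f(a)=\infty$, so that $2^{-f(a)}=0$. A
nonempty finite set is identified with the map that is $0$ on it. A \emph{measure} is a
function $\nu:\W\to\mathbb R_{\ge0}$, and $|\nu|$ is its total mass. It is
\emph{elementary} if it has finite support and rational values. We abbreviate
\begin{align*}
\nu^*(f)&=\max_a\nu(a)2^{-f(a)},\\
\kk(f)&=\min_a\K(a)+f(a)=-\log\m^*(f),\\
\s(f|\alpha)&=-\log\sum_a\m(a|\alpha)2^{-f(a)}.
\end{align*}
Note that $0\le\s(f|\ch)\lea\s(f)\le\kk(f)$. For an integer $u$, we will also need
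\begin{equation}\label{eq:S}
S_u(f|\alpha)=\sum_{a\in\dom(f)}\m(a|\alpha)\;\m(u-f(a)\,|\,\alpha)\;2^{u-f(a)}.
\end{equation}

\section{Extended Coding Theorem}

\begin{theorem}\label{thm:main}
Let $f$ be an elementary map, $s=\s(f|\ch)$ and $h=\I(f;\ch)$. Then
\[
\kk(f)\lea s+h+\lambda(s+h\,|\,\ch)+\lambda(h).
\]
If $f$ is a set, then also, for every whole number $j\ge s$,
\[
\kk(f)\le j+\K(j|\ch)+h+O(\log h).
\]
\end{theorem}

\noindent\textit{Proof Sketch.} We enumerate a measure $\mu$ such that, for each single
number $a$, the maps that would profit from extra weight on $a$ have small total
probability. As this holds for every $a$, it can be averaged over $\m(a|\ch)$, although
the enumeration has no access to $\ch$. Lemma~\ref{lem:static} builds such a measure for
a finite family of maps. Lemma~\ref{lem:online} combines these measures over blocks of
programs and repairs the result greedily. The loss for $f$ depends on how fine a block
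is needed to capture its shortest program, which Lemma~\ref{lem:rank} bounds in terms
of $\I(f;\ch)$.

\begin{lemma}\label{lem:static}
Given elementary maps $f_1,\dots,f_n$ and positive rationals $c_1,\dots,c_n$ with sum
$c$, one can compute an elementary measure $\nu$ with $|\nu|\le2c$ and all
$\nu^*(f_i)>0$, such that for every $a\in\W$ and real $\theta>0$,
\begin{equation}\label{eq:static}
\sum\left\{c_i:\theta2^{-f_i(a)}\ge4\nu^*(f_i)\right\}\le\theta .
\end{equation}
\end{lemma}
\begin{proof}
Let $A$ be the union of the domains. For $a\notin A$ the sum in \eqref{eq:static} is
empty. Over real measures $\nu$ on $A$, consider
\[
\Phi(\nu)=\sum_ic_i\ln\nu^*(f_i)-|\nu|.
\]
The function $e^\Phi$ is continuous, somewhere positive, and at most
$|\nu|^ce^{-|\nu|}$. So it has a maximum, at some $\nu$ with all $\nu^*(f_i)>0$. The
function $\Phi(t\nu)=\Phi(\nu)+c\ln t-(t-1)|\nu|$ is maximal at $t=1$, which gives
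$|\nu|=c$.

Now add $\theta$ to $\nu(a)$. No $\nu^*(f_i)$ decreases, and each one counted in
\eqref{eq:static} grows by a factor of at least $4>e$. If \eqref{eq:static} failed,
$\Phi$ would increase. So \eqref{eq:static} holds.

Rounding the values of $\nu$ slightly up to rationals preserves \eqref{eq:static} and
keeps $|\nu|\le2c$. For elementary $\nu$ the conditions are decidable, since
\eqref{eq:static} need only be checked for $a\in A$ and the finitely many values
$\theta=4\nu^*(f_i)2^{f_i(a)}$ at which its left side jumps. Exhaustive search
therefore finds $\nu$.
\end{proof}

For the rest of this section, $p_1,p_2,\dots$ is a computable list, without repetition,
of the programs on which $U$ outputs an elementary map. Put
\[
f_i=U(p_i),\qquad c_i=2^{-\|p_i\|},\qquad \omega_i=c_1+\dots+c_i,\qquad\omega_0=0.
\]
For $\ell\in\W$ let $T_\ell=2^{2^\ell}$. The \emph{blocks of level $\ell$} are the sets
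\[
\{i:(q-1)/T_\ell\le\omega_{i-1}<q/T_\ell\},\qquad q=1,\dots,T_\ell.
\]
They partition the indices. The $q$th block is \emph{complete at stage $t$} if
$\omega_t\ge q/T_\ell$, in which case it is an explicitly known subset of
$\{1,\dots,t\}$. It is \emph{complete} if this happens at some stage. When
$1/T_\ell\le c_i$, the level $\ell$ block containing $i$ is complete at stage $i$. So we
can define the \emph{rank} $\rho_i$ as the least level at which $i$ lies in a complete
block. Ranks are computable from $\ch$.

\begin{lemma}\label{lem:rank}
If $p_i$ is a shortest program for $f$, then $\rho_i+\K(\rho_i)\lea\lambda(\I(f;\ch))$.
\end{lemma}
\begin{proof}
Let $\ell\ge1$, and let $i_0$ be the least index of rank $\ell$, if there is one. Its
block at level $\ell-1$ is not complete, so $\omega_t-\omega_{i_0-1}<1/T_{\ell-1}$ for
all $t$. Hence the indices of rank $\ell$ have $\sum c_i\le2^{-2^\ell/2}$, and
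\[
\sum_ic_i\,2^{2^{\rho_i}/4}\le2+\sum_{\ell\ge1}2^{-2^\ell/4}=O(1).
\]
Group the terms by the map $f_i$. The coding theorem relative to $\ch$ gives
$c_i2^{2^{\rho_i}/4}\lem\m(f_i|\ch)$. For a shortest program this says
$2^{\rho_i}\lea4\,\I(f;\ch)$. Since $\rho_i+\K(\rho_i)=\lambda(2^{\rho_i})$,
Proposition~\ref{prp:lambda} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:online}
For every $a\in\W$ and every integer $r$,
\[
\sum\left\{c_i2^{-\rho_i}\m(\rho_i):\kk(f_i)-f_i(a)\ge r\right\}\lem2^{-r}.
\]
\end{lemma}
\begin{proof}
We enumerate a measure $\mu$, starting from $0$. Along the way some pairs $(i,\ell)$
become \emph{active}, and they stay so. At stage $t$ an active pair has \emph{weight}
$c_i2^{-\ell}\m_t(\ell)$. Stage $t$ has two steps.
\begin{enumerate}
\item[(A)] Take each nonempty block $B$, of a level $\ell\le t$, that is complete at
stage $t$ and has not been treated. Apply Lemma~\ref{lem:static} to
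$(f_i,c_i)_{i\in B}$ to get $\nu_B$, and add $2^{-\ell}\nu_B$ to $\mu$. For each
$i\in B$, activate $(i,\ell)$ and record $b_{i,\ell}=\nu_B^*(f_i)>0$.
\item[(B)] Take in turn each pair of whole numbers $a,r\le t$, and put $\theta=2^{-r}$.
Call an active pair $(i,\ell)$ \emph{needy} if $\theta2^{-f_i(a)}\ge2\mu^*(f_i)$ for the
current $\mu$. If the needy pairs weigh more than $2\theta$ in total, add $\theta$ to
$\mu(a)$.
\end{enumerate}
The blocks of one level are disjoint, so step (A) adds at most
$\sum_\ell2\cdot2^{-\ell}=4$ to $|\mu|$ over all stages.

We bound the mass added in step (B) by charging it to pairs. Consider one addition of
$\theta$ to $\mu(a)$. Call an active pair \emph{far} if
$\theta2^{-f_i(a)}\ge4T_\ell b_{i,\ell}$. By \eqref{eq:static} with $\theta/T_\ell$ in
place of $\theta$, the far pairs from one block of level $\ell$ have
$\sum c_i\le\theta/T_\ell$. There are $T_\ell$ blocks of that level, so all far pairs
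together weigh at most $\theta\sum_\ell2^{-\ell}\m(\ell)\le\theta$. The needy pairs that
are not far thus weigh more than $\theta$. Charge each of them its weight. These charges
cover the addition.

Just before $(i,\ell)$ is charged, we have
\[
2^{-\ell}b_{i,\ell}\le\mu^*(f_i)<2T_\ell b_{i,\ell}.
\]
The lower bound comes from step (A), and the upper bound holds because the pair is needy
and not far. The addition then at least doubles $\mu^*(f_i)$. So the pair is charged at
most $2^\ell+\ell+1\le2^{\ell+1}$ times, and all charges total at most
\[
\sum_{i,\ell}2^{\ell+1}c_i2^{-\ell}\m(\ell)\le2.
\]
Therefore $|\mu|\le6$. By the coding theorem there is a constant $C\in\W$ such that
$\mu\le2^C\m$, and hence $\mu^*(f_i)\le2^{C-\kk(f_i)}$, at all times.

Fix $a,r\in\W$. If $\kk(f_i)-f_i(a)\ge r+C+1$, then $(i,\rho_i)$ eventually becomes
active, and from then on it is needy whenever $a,r$ are considered. Suppose the sum of
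$c_i2^{-\rho_i}\m(\rho_i)$ over these $i$ exceeded $2\cdot2^{-r}$. Then step (B) would
add $2^{-r}$ to $\mu(a)$ at every sufficiently late stage, contradicting $|\mu|\le6$.
This proves the lemma for thresholds above $C$. For the other thresholds, the sum in the
lemma is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expand \eqref{eq:S} and group the terms by $a$ and $r=\kk(f_i)-f_i(a)$.
Lemma~\ref{lem:online} gives
\[
\sum_ic_i2^{-\rho_i}\m(\rho_i)\,S_{\kk(f_i)}(f_i|\ch)
\lem\sum_{a,r}\m(a|\ch)\,\m(r|\ch)\,2^r2^{-r}\le1.
\]
The terms on the left are uniformly lower semicomputable from $\ch$. By the coding
theorem, the $i$th term is $\lem\m(f_i|\ch)$. Let $k=\kk(f)$ and let $p_i$ be a shortest
program for $f$, so that $c_i=\m(f)$. With Lemma~\ref{lem:rank} we obtain
\begin{equation}\label{eq:master}
S_k(f|\ch)\lem2^{h+\lambda(h)}.
\end{equation}

Now $2^{k-s}=\sum_a\m(a|\ch)2^{k-f(a)}$. The terms with $f(a)>k$ contribute at most $1$.
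For the others $0\le k-f(a)\le k$, so $\m(k-f(a)\,|\,\ch)\gem2^{-\lambda(k|\ch)}$. Thus
$2^{k-s}\lem1+2^{\lambda(k|\ch)}S_k(f|\ch)$, and by \eqref{eq:master},
\[
k\lea s+h+\lambda(k|\ch)+\lambda(h).
\]
In particular $k\lem\max\{s+h,1\}$. So $\lambda(k|\ch)\lea\lambda(s+h\,|\,\ch)$ by
Proposition~\ref{prp:lambda}, which proves the first claim.

If $f$ is a set, then $S_k(f|\ch)=2^{k-s}\m(k|\ch)$, and \eqref{eq:master} gives
$k\lea j+\K(k|\ch)+h+\lambda(h)$. Let $e=k-j-\K(j|\ch)$. We may assume $e\ge2$. Since
$k$ is computable from $j$, $\K(j|\ch)$ and $e$, we have
$\K(k|\ch)\lea\K(j|\ch)+2\log e$. Hence $e-2\log e\lea h+\lambda(h)$, and so
$e\le h+O(\log h)$.
\end{proof}

The proof is uniform in a finite auxiliary input, so Theorem~\ref{thm:main} also holds
with every term conditioned on a finite string.

To see the gain over \eqref{eq:old}, let $x_n$ be the largest number of complexity at
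most $n$, and let $D=\{x_n\}$. Then $\K(x_n)\eqa n$ and $\K(x_n|\ch)=O(\log n)$. The
right side of \eqref{eq:old} is $2n-O(\log n)$, while Theorem~\ref{thm:main} gives
$n+O(\log n)$.

Theorem~\ref{thm:main} also yields an equality. Up to $O(\log\kk(f))$,
\[
\kk(f)=\min_g\ \s(g|\ch)+\I(g;\ch),
\]
where $g$ ranges over the nonempty restrictions of $f$. One direction follows from the
theorem and $\kk(f)\le\kk(g)$. For the other, restrict $f$ to a point $a$ attaining
$\kk(f)$. Then $\s(g|\ch)=\K(a|\ch)+f(a)$ and
$\I(g;\ch)\lea\K(a)-\K(a|\ch)+\K(f(a))$.

\section{Stochasticity}

For an elementary probability measure $Q$ with $Q(f)>0$, the deficiency of randomness of
$f$ is $\dd(f|Q)=\floor{-\log Q(f)}-\K(f|Q)$. Write $d=\max\{\dd(f|Q),1\}$. For a set $f$
and $j=\ceil{\s(f)}$, the Epstein--Levin bound \cite{Levin16,MSV} is
\[
\kk(f)\lea j+\K(j)+\log\K(j)+\K(Q)+O(\log d).
\]
This bound does not imply Theorem~\ref{thm:main}. In the example $D=\{x_n\}$, any
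admissible $Q$ computes a number above $x_n$, so $\K(Q)\gea n$ and the bound is again
about $2n$. It can, however, be the better of the two, since a stochastic set may have
high information with $\ch$. We therefore improve it separately.

\begin{theorem}\label{thm:stoch}
Let $f$ be an elementary map, $Q$ and $d$ as above, and $j\ge\s(f)$ a whole number. Then
\[
\kk(f)\lea j+\lambda(j)+\K(Q)+\lambda(d).
\]
If $f$ is a set, then $\kk(f)\lea j+\K(j)+\K(Q)+\lambda(d)$.
\end{theorem}

The term $\log\K(j)$ in earlier proofs pays for a union bound over all values of $j$. We
use Lemma~\ref{lem:static} to reduce the relevant values to $O(d)$ for each map.

\begin{lemma}\label{lem:stoch}
If $u$ is an integer with $S_u(f)\ge1$, then $\kk(f)\lea u+\K(Q)+\lambda(d)$.
\end{lemma}
\begin{proof}
Let $g$ range over the elementary maps in the support of $Q$. Apply
Lemma~\ref{lem:static} to them, with masses $Q(g)$, and put
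$n(g)=\ceil{-\log\nu^*(g)}$. As $\nu$ is computable from $Q$,
\begin{equation}\label{eq:nf}
\kk(f)\lea n(f)+\K(Q).
\end{equation}
If $n(g)-g(a)=r$, then $2^{3-r}2^{-g(a)}\ge4\nu^*(g)$. So by \eqref{eq:static}, for
fixed $a$ and $r$, these $g$ have $Q$-measure at most $2^{3-r}$. It follows that
$\sum_gQ(g)S_{n(g)}(g)\le8$. The coding theorem relative to $Q$ then gives
$S_{n(f)}(f)\lem2^d$.

Let $e=n(f)-u$. If $e\le0$, we are done by \eqref{eq:nf}. Otherwise
$\m(r+e)\gem\m(r)/e^2$ for all integers $r$, so
$2^e/e^2\le2^eS_u(f)/e^2\lem S_{n(f)}(f)\lem2^d$. Hence $e\lea2d$. Let $R$ be the least
power of two with $R\ge Cd$, for a large constant $C$. Then $1\le e\le R$.

We now run a process that is computable from $Q$ and $R$. A \emph{task} is a pair
$(g,v)$, where $v$ is an integer with $1\le n(g)-v\le R$. Its \emph{weight} is $Q(g)$.
The tasks weigh at most $R$ in total, and $(f,u)$ is one of them. An \emph{item} $(a,r)$
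\emph{serves} the task $(g,v)$ if $g(a)+r=v$. We keep only the finitely many items that
serve some task. The item $(a,r)$ has \emph{price} $2^{-r}$ and \emph{intensity}
$R\,\m(a)\m(r)2^r$. By approximating $\K$ from above, we enumerate each intensity as a
finite sum of rational increments in $(0,1]$, one increment at a time.

Each task has a \emph{score}, initially $1$, and is \emph{open} while its score lies
strictly between $0$ and $2^R$. Suppose an increment $\epsilon$ arrives for an item of
price $p$. Let $F$ be the sum of weight times score over the open tasks that the item
serves. If $F\ge p$, we buy the item and set the scores of these tasks to $0$. If $F<p$,
we multiply their scores by $1+\epsilon$.

Let $\Psi$ be the money spent plus the sum of weight times score over all tasks.
Initially $\Psi\le R$. A purchase does not increase $\Psi$, and any other step increases
it by $\epsilon F\le\epsilon p$. The sum of $\epsilon p$ over all increments is at most
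$R\sum_{a,r}\m(a)\m(r)\le R$. So $\Psi\le2R$ at all times.

A score that reaches $2^R$ never changes again. So the maps having a task with such a
score form a set of $Q$-measure at most $2R\,2^{-R}$, enumerable from $Q$ and $R$. If $f$
were in this set, the coding theorem would give $d\ge R-O(\log R)$, with constants
independent of $C$. This contradicts $R\ge Cd$ when $C$ is large.

The items serving $(f,u)$ have total intensity $RS_u(f)\ge R$, and
$1+\epsilon\ge2^\epsilon$ on $[0,1]$. So $(f,u)$ cannot stay open forever, and its score
must become $0$. Thus some item $(a,u-f(a))$ is bought. The money spent on items with a
given first coordinate defines a measure of mass at most $2R$, enumerable from $Q$ and
$R$. Therefore
\[
\K(a)\lea u-f(a)+\log R+\K(\log R)+\K(Q).
\]
Finally, $\log R+\K(\log R)=\lambda(R)\lea\lambda(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stoch}]
If $f$ is a set, let $u=j+\K(j)+c$ for a whole number $c\ge2$. Then
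$\K(u)\le\K(j)+O(\log c)$, so $S_u(f)\ge2^{u-j}\m(u)\ge2^{c-O(\log c)}$.

For a general map, let $u=j+\lambda(j)+c$. The terms of $\sum_a\m(a)2^{-f(a)}$ with
$f(a)>j$ total at most $2^{-j-1}$, so those with $f(a)\le j$ total at least $2^{-j-1}$.
For the latter, Proposition~\ref{prp:lambda} gives
$\K(u-f(a))\le\lambda(j)+O(\log c)$. Again $S_u(f)\ge2^{c-O(\log c)}$.

In both cases $S_u(f)\ge1$ for a large constant $c$, and Lemma~\ref{lem:stoch} applies.
\end{proof}

\section{Lower Bound}

The next theorem is stated with $\s(D)$. Since $\s(D|\ch)\lea\s(D)$, it limits both
\eqref{eq:old} and \eqref{eq:new}.

\begin{theorem}\label{thm:lower}
Let $1\le J\le N$ be whole numbers and $\kappa=\K(N,J)$. There is a finite set $D$ with
$\kk(D)=\Theta(N)$ and $\I(D;\ch)\lea J+2\kappa$ such that
\[
\kk(D)\gea\s(D)+\I(D;\ch)+\log N+\log J-2\kappa.
\]
\end{theorem}
\begin{proof}
Put $T=2^J$, $\delta=2^{-3N}$, $G=TN^2J/48$ and $X=\{0,1\}^{7N}$. Let $Y$ be the set of
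strings $y$ with $N<\|y\|\le3N$. For a set $D$, let
$v_\tau(D)=\max\{\delta,\max_{x\in D}\m_\tau(x)\}$.

We run a process, computable from $N$ and $J$, in rounds $t=1,\dots,T$, with $\tau_0=0$.
Round $t$ first outputs the sets
\[
D_{t,y}=\{x\in X:y\sqsubseteq x,\ \m_{\tau_{t-1}}(x)\le\delta\},\qquad y\in Y.
\]
At most $2^{3N}$ strings have $\m(x)>\delta$, so $|D_{t,y}|\ge2^{7N-\|y\|-1}$. The round
ends at the first time $\tau_t>\tau_{t-1}$, if any, at which $\Gamma_t(\tau_t)<G$, where
\[
\Gamma_t(\tau)=\sum_{t'\le t}\ \sum_{y\in Y}\frac{4^{-\|y\|}}{v_\tau(D_{t',y})}.
\]

We claim that some round never ends. Suppose that all $T$ rounds end. Order $X$ by
decreasing $\m$, and let $Z_n$ consist of its first $2^n$ elements. For $2N\le n<3N$ put
$\gamma_n=\max\{\delta,\min_{x\in Z_n}\m(x)\}$. The sets $Z_n\setminus Z_{n-1}$ are
disjoint and have $2^{n-1}$ elements, so $\sum_n2^n\gamma_n\le2+\sum_n2^n\delta\le3$. By
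the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\sum_{n=2N}^{3N-1}\frac1{2^n\gamma_n}\ge\frac{N^2}3.
\end{equation}

Say that $x$ is \emph{born} in round $t$ if
$\m_{\tau_{t-1}}(x)\le\delta<\m_{\tau_t}(x)$. Fix $n$ as above and $1\le i\le J$. Split
the rounds into $2^{J-i}$ consecutive intervals of length $2^i$. A \emph{cell} is a pair
$(E,y)$, where $E$ is one of these intervals and $y$ is a string of length $n+1+i-J$.
Such strings lie in $Y$, and there are $2^{n+1}$ cells. A string $x\in Z_n$ \emph{spoils}
$(E,y)$ if $y\sqsubseteq x$ and $x$ is born in $E$. Each $x$ spoils at most one cell, so
at least $2^n$ cells are unspoiled.

Let $(E,y)$ be unspoiled, with $t'$ in the first half of $E$ and $t$ in the second. Any
$x\in D_{t',y}$ with $\m_{\tau_t}(x)>\delta$ is born in $E$, and so is not in $Z_n$.
Hence $v_{\tau_t}(D_{t',y})\le\gamma_n$. There are $4^{i-1}$ such pairs $(t',t)$ for each
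cell. No triple $(t',t,y)$ arises twice: $E$ is the smallest interval, among those of all
the splittings, that contains both $t'$ and $t$, and then $\|y\|$ determines $n$. Using
\eqref{eq:cs},
\[
\sum_{t=1}^T\Gamma_t(\tau_t)
\ge\sum_{i=1}^J\sum_{n=2N}^{3N-1}\frac{2^n\,4^{i-1}\,4^{-(n+1+i-J)}}{\gamma_n}
=\frac{JT^2}{16}\sum_{n=2N}^{3N-1}\frac1{2^n\gamma_n}\ge TG.
\]
This contradicts $\Gamma_t(\tau_t)<G$ for all $t$, and proves the claim.

Let $t$ be the round that never ends, and put $q_y=2^{-\|y\|}/(2NT)$. Letting
$\tau\to\infty$ in $\Gamma_t(\tau)\ge G$ gives
\begin{equation}\label{eq:big}
\sum_{t'\le t,\ y\in Y}q_y\,2^{\kk(D_{t',y})-\|y\|}\ge\frac{NJ}{96}.
\end{equation}
Let $q(D)$ be the sum of $q_y$ over the pairs with $t'\le t$ and $D_{t',y}=D$. Then
$|q|\le1$, and $q$ is enumerable from $N$ and $J$. So $q(D)\lem2^\kappa\m(D)$, and
\begin{equation}\label{eq:small}
\sum_{t'\le t,\ y\in Y}q_y\,2^{\I(D_{t',y};\ch)}
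=\sum_Dq(D)\frac{\m(D|\ch)}{\m(D)}\lem2^\kappa.
\end{equation}
Comparing \eqref{eq:big} with \eqref{eq:small}, some $D=D_{t',y}$ satisfies
\begin{equation}\label{eq:found}
\kk(D)\gea\|y\|+\I(D;\ch)+\log N+\log J-\kappa.
\end{equation}
Every $x\in X$ has $\K(x)\lea7N+\kappa$. So the bound on $|D|$ gives
$\s(D)\lea\|y\|+\kappa$, which with \eqref{eq:found} proves the displayed inequality of
the theorem. Also
\[
\kk(D)\lea\K(D)\lea\kappa-\log q_y\eqa\kappa+\|y\|+\log N+J.
\]
Together with \eqref{eq:found} and $\kappa=O(\log N)$, this gives
$\I(D;\ch)\lea J+2\kappa$ and $\kk(D)=\Theta(N)$.
\end{proof}

Take $N$ and $J$ to be powers of two, so that $\kappa=O(\log\log N)$, and write
$s=\s(D|\ch)$ and $h=\I(D;\ch)$. Theorems~\ref{thm:main} and~\ref{thm:lower} together
give $s+h=\Theta(N)$, $\log h=\log J\pm O(\log\log N)$, and
\[
\kk(D)=s+h+\log(s+h)+\log h\pm O(\log\log(s+h)).
\]
Since $J$ can be any power of two up to $N$, Theorem~\ref{thm:main} is optimal to doubly
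logarithmic precision over the whole range of $\log h$.

\section{Vit\'anyi and G\'acs Complexities}

A pure state of $n$ qubits is a unit vector $\ket\psi\in(\mathbb C^2)^{\otimes n}$. It is
\emph{elementary} if its coordinates have rational real and imaginary parts. Elementary
states are dense among pure states, and $\ket\theta$ ranges over them below. Define
\begin{align*}
\Hv(\ket\psi)&=\min_{\ket\theta}\ \K(\ket\theta\,|\,n)-\log|\braket\psi\theta|^2,\\
\Hg(\ket\psi\,|\,\alpha)&=-\log\sum_{\ket\theta}\m(\ket\theta\,|\,n,\alpha)\,|\braket\psi\theta|^2.
\end{align*}
The first is Vit\'anyi's complexity. For empty $\alpha$, the second is G\'acs's
complexity up to an additive constant \cite{Gacs01,Epstein15}.

As in \cite{Epstein15}, we encode $\ket\psi$ by the infinite sequence $\beta$ that lists
the truth values of $|\braket\psi\theta|^2\ge q$, over all elementary $\ket\theta$ and
rational $q>0$. Its information with $\ch$, in the sense of \cite{Levin74}, is
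\[
\I(\ket\psi:\ch|n)=\log\sum_{x,y}\m(x|\beta,n)\,\m(y|\ch,n)\,2^{\K(x|n)+\K(y|n)-\K(x,y|n)}.
\]

\begin{theorem}\label{thm:quantum}
Let $\ket\psi$ be an $n$-qubit pure state, $g=\Hg(\ket\psi\,|\,\ch)$ and
$h=\I(\ket\psi:\ch|n)$. Then
\[
g\lea\Hg(\ket\psi)\le\Hv(\ket\psi)\lea g+h+\lambda(g+h)+\lambda(h).
\]
\end{theorem}
\begin{proof}
Only the last inequality needs proof. Write $F(\theta)=|\braket\psi\theta|^2$. The $2^n$
basis states have complexity $\lea n$ given $n$, and their values of $F$ sum to $1$. So
there is a rational constant $c>0$ such that $\epsilon=c2^{-n}$ satisfies
$2^{-g}\ge6\epsilon$.

From $n$ we can compute a finite set $\mathcal N$ of elementary states, and a map sending
each elementary $\theta$ to some $\theta'\in\mathcal N$ within distance $\epsilon$. Then
$|F(\theta)-F(\theta')|\le2\epsilon$. Define $f(\eta)=\ceil{-\log F(\eta)}$ on those
$\eta\in\mathcal N$ with $F(\eta)\ge\epsilon$. Every elementary $\theta$ has
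$2\cdot2^{-f(\theta')}\ge F(\theta)-3\epsilon$, so
\[
2\sum_\theta\m(\theta|n,\ch)\,2^{-f(\theta')}\ge2^{-g}-3\epsilon\ge2^{-g-1}.
\]
In particular $\dom(f)$ is nonempty. By the coding theorem,
$\sum\{\m(\theta|n,\ch):\theta'=\eta\}\lem\m(\eta|n,\ch)$. Hence $\s(f|n,\ch)\lea g$.

The map $f$ is computable from $\beta$ and $n$. Keeping only the term $x=y=f$ in the
definition of $h$ therefore gives $\I(f;\ch|n)\lea h$. Finally,
$\Hv(\ket\psi)\le\min_\eta\K(\eta|n)+f(\eta)$. The result follows from
Theorem~\ref{thm:main}, conditioned on $n$, and Proposition~\ref{prp:lambda}.
\end{proof}

\end{document}
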